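\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{propalph}[thmalph]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Reduced convex foliations of degree $5$]{An elementary classification of the reduced convex foliations of degree $5$ on the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bedrouni and Mar\'{\i}n: a foliation of degree $5$ on $\pp$ with $15$ invariant lines is linearly conjugate to the Fermat foliation or to the Hilbert modular foliation. A count of incidences produces two points that both lie on five, or both on six, invariant lines. When these points are sent to infinity, the foliation can be read off from a polynomial identity in one variable. The proof uses no homogeneous foliations, critically fixed rational maps or Camacho--Sad indices, and all its computations are written out.
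\end{abstract}

\maketitle

\section{Introduction and statements of results}

This note concerns the study, carried out by Bedrouni and Mar\'{\i}n in \cite{BM18,BM20,BM21}, of the holomorphic foliations of $\pp$ that have as many invariant lines as their degree allows. The three general facts that we use are recalled at the beginning of \S\ref{sec:proof}.

By \cite{Per01}, the number of invariant lines of a foliation of degree $d\geq1$ is at most $3d$. A foliation with $3d$ invariant lines is called \emph{reduced convex} \cite{MP13}. Two examples are the Fermat foliation $\F_0^d$, $d\geq2$, and the Hilbert modular foliation $\F_H^5$. In an affine chart they are generated by the vector fields
\begin{align*}
X_0^d&=(x^d-x)\,\partial_x+(y^d-y)\,\partial_y,\\
X_H^5&=P_H(x)(x+\sqrt5\,y)\,\partial_x+P_H(y)(y+\sqrt5\,x)\,\partial_y,
\end{align*}
where $P_H(x)=(x^2-1)\big(x^2-(\sqrt5-2)^2\big)$. Mar\'{\i}n and Pereira list two more, of degrees $4$ and $7$, and ask whether their list is complete \cite[Problem~9.1]{MP13}. It is complete in degrees $2$, $3$ and $4$, by \cite{FP15}, \cite{BM18} and \cite{BM20} respectively. Completeness in degree $5$ is the main result of \cite{BM21}, and it is the theorem that we reprove.

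The argument of \cite{BM21} degenerates the foliation, along each invariant line, to a homogeneous convex foliation. Using the critically fixed rational maps computed in \cite{CGNPP15}, it finds the fourteen possible limits and tabulates their Camacho--Sad indices. It then matches these indices at the singular points, and identifies $\F_H^5$ by solving a polynomial system in its coefficients. We neither use nor reprove the list of fourteen limits. We work instead with the invariant lines themselves.

Call \emph{$n$-point} of a foliation a point lying on exactly $n$ invariant lines. Our first statement is obtained by counting.

\begin{propalph}\label{prop:count}
A reduced convex foliation of degree $5$ on $\pp$ has at least two $5$-points or at least two $6$-points.
\end{propalph}

Each of the two possibilities characterizes one foliation.

\begin{thmalph}\label{thm:Fermat}
For a foliation $\F$ of degree $d\geq3$ on $\pp$, the following are equivalent:
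\begin{enumerate}
\item $\F$ is linearly conjugate to $\F_0^d$;
\item $\F$ is reduced convex and has at least two $(d+1)$-points.
\end{enumerate}
\end{thmalph}

\begin{thmalph}\label{thm:Hilbert}
For a foliation $\F$ of degree $5$ on $\pp$, the following are equivalent:
\begin{enumerate}
\item $\F$ is linearly conjugate to $\F_H^5$;
\item $\F$ is reduced convex and has at least two $5$-points.
\end{enumerate}
\end{thmalph}

Together, these three statements give the classification.

\begin{thmalph}[Bedrouni--Mar\'{\i}n \cite{BM21}]\label{thm:main}
There are exactly two reduced convex foliations of degree $5$ on $\pp$ up to linear conjugation, namely $\F_0^5$ and $\F_H^5$.
\end{thmalph}

Some ingredients are not new. Lemma~\ref{lem:points} is known from \cite[Lemma~6.8]{BM18} and \cite[Lemma~3.1]{BM20}, and we include a short proof. Related local estimates for the inflection divisor appear in \cite[\S3]{MSS26}. Counting incidences is classical for line arrangements \cite{Hir83}. Theorem~\ref{thm:Fermat} is a version for foliations of the extremal case of a theorem of Abe and Dimca on arrangements with two modular points, and its proof uses the same grid of lines and the same roots of unity \cite[Theorem~1.3 and \S3]{AD20}. Characterizations of $\F_0^d$ and $\F_H^5$ by three radial singularities are given in \cite{BM18,BM21}. The simplification comes from the direct proofs of Proposition~\ref{prop:count} and Theorem~\ref{thm:Hilbert}.

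\section{Proof of the main results}\label{sec:proof}

In an affine chart, a foliation $\F$ of degree $d\geq1$ is generated by a vector field $X=A\,\partial_x+B\,\partial_y$, where $A$ and $B$ are coprime polynomials. They have degree at most $d+1$, and their parts of degree $d+1$ are $xg$ and $yg$ for some form $g$ of degree $d$. The line at infinity is invariant if and only if $g=0$. We use the following standard facts; see \cite[Chapter~2]{Bru15} for the first two and \cite{Per01} for the third.

\begin{itemize}
\item[(F1)] $\F$ has $d^2+d+1$ singular points, counted with multiplicity. A singular point with invertible linear part has multiplicity one.
\item[(F2)] The restrictions to an invariant line of the local generators of $\F$ have $d+1$ zeros in all, counted with multiplicity. For the line at infinity, these are the zeros of $xB_d-yA_d$, where $A_d,B_d$ are the parts of degree $d$ of $A,B$.
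\item[(F3)] The polynomial $I=A\,X(B)-B\,X(A)$ is the affine equation of a divisor of degree $3d$ on $\pp$, the \emph{inflection divisor}, which contains all the invariant lines.
\end{itemize}

Let $m(s)$ denote the number of invariant lines through a point $s$. Note that two invariant lines always meet at a singular point.

\begin{lem}\label{lem:points}
A reduced convex foliation of degree $d$ has exactly $d^2+d+1$ singular points, and exactly $d+1$ of them on each invariant line. Every singular point $s$ satisfies $2\leq m(s)\leq d+1$.
\end{lem}

\begin{proof}
Take a singular point $s$ as origin and put $m=m(s)$. By (F3) the inflection divisor is the sum of the $3d$ invariant lines, so $I$ has order exactly $m$ at $s$. As $A$ and $B$ vanish at $s$, the function $X(f)$ vanishes at $s$ for every polynomial $f$, to order at least that of $f$. In particular $I$ has order at least $2$, so $m\geq2$.

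Take any two invariant lines through $s$ as axes. Then $A=x\alpha$ and $B=y\beta$, and with $h=\beta-\alpha$ we have
\[
xB-yA=xyh,\qquad I=xy\,\big(\alpha\beta h+\alpha X(h)-hX(\alpha)\big).
\]
The polynomial $xB-yA$ vanishes on the $m$ invariant lines through $s$, so $h$ has order at least $m-2$. If $\alpha(s)=0$, each of the three terms in parentheses has order at least $m-1$, and $I$ has order at least $m+1$, which is false. Hence $\alpha(s)\neq0$, and by symmetry $\beta(s)\neq0$.

Thus $X$ has invertible linear part at $s$, and its restriction to any invariant line through $s$ has a simple zero there. The two counts now follow from (F1) and (F2). Finally, some invariant line avoids $s$, since there is more than one singular point. The $m$ invariant lines through $s$ cut it in distinct singular points, so $m\leq d+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
In this proof, ``line'' means invariant line. There are $15$ lines and $31$ singular points, six on each line. Counting incidences and ordered pairs of lines gives
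\[
\sum_s1=31,\qquad\sum_s m(s)=15\cdot6,\qquad\sum_s m(s)\big(m(s)-1\big)=15\cdot14,
\]
where $s$ runs over the singular points. Since $(m-2)(m-4)=m(m-1)-5m+8$, we get $\sum_s(m(s)-2)(m(s)-4)=8$. If $t_n$ is the number of $n$-points, this reads
\begin{equation}\label{eq:global}
3t_5+8t_6=8+t_3.
\end{equation}
Moreover, each line $\ell$ meets the other $14$ at its six singular points, so
\begin{equation}\label{eq:line}
\sum_{s\in\ell}\big(m(s)-2\big)=8.
\end{equation}

Suppose that $t_5\leq1$ and $t_6\leq1$. Then \eqref{eq:global} forces $t_6=1$ and $t_3=3t_5\leq3$. If there were a $5$-point, the parity in \eqref{eq:line} would put a $3$-point on each of the five lines through it, giving $t_3\geq5$. Hence $t_3=t_5=0$.

Let $p$ be the $6$-point. The six lines through $p$ cut any other line in all of its six singular points, so every singular point lies on a line through $p$. By \eqref{eq:line}, a line contains two $4$-points if it passes through $p$, and four otherwise. Consequently there are twelve $4$-points, and each is joined by lines to exactly $1+3\cdot3=10$ of the others.

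Let $q,q'$ be the two $4$-points on some line through $p$. The three other lines through $q$ meet the three other lines through $q'$ in nine points. Each of these lies also on a line through $p$, so it is a $4$-point. These nine points and $q'$ are therefore all the $4$-points joined to $q$, and similarly with $q$ and $q'$ exchanged. The twelfth $4$-point is thus joined neither to $q$ nor to $q'$. It is then joined to at most nine $4$-points, a contradiction.
\end{proof}

Theorems~\ref{thm:Fermat} and~\ref{thm:Hilbert} start from the same normal form.

\begin{lem}\label{lem:form}
Let $\F$ be a reduced convex foliation of degree $d\geq3$ for which $[1:0:0]$ and $[0:1:0]$ are $n$-points, with $n\in\{d,d+1\}$. Then the line at infinity is invariant, and
\[
X=P(x)\,a(x,y)\,\partial_x+Q(y)\,b(x,y)\,\partial_y,\qquad \deg a,\ \deg b\leq d+1-n.
\]
Here $P$ and $Q$ are monic of degree $n-1$, with simple roots, and $P(x)Q(y)=0$ is the union of the vertical and horizontal invariant lines.
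\end{lem}

\begin{proof}
The line $x=x_0$ is invariant if and only if $x-x_0$ divides $A$, and likewise for $y=y_0$ and $B$. If $g\neq0$, there are $n$ vertical and $n$ horizontal invariant lines. Looking at the terms of degree $d+1$, we see that $x^n$ divides $xg$ and $y^n$ divides $yg$. Then $d=\deg g\geq2n-2\geq2d-2$, contrary to $d\geq3$. So $g=0$, there are $n-1$ invariant lines of each kind, and $A,B$ have degree at most $d$.
\end{proof}

We call the remaining $3d-2n+1$ invariant lines \emph{oblique}. They have equations $y=\sigma x+c$ with $\sigma\neq0$, and the invariance of such a line means that
\begin{equation}\label{eq:inv}
Q(\sigma x+c)\,b(x,\sigma x+c)=\sigma\,P(x)\,a(x,\sigma x+c).
\end{equation}
We may translate and rescale $x$ and $y$, and multiply $X$ by a constant, without affecting the form given by Lemma~\ref{lem:form}.

\begin{proof}[Proof of Theorem~\ref{thm:Fermat}]
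The line at infinity and the lines $(x^d-x)(y^d-y)(x^{d-1}-y^{d-1})=0$ are invariant by $\F_0^d$, so (1) implies (2).

Assume (2), and apply Lemma~\ref{lem:form} with $n=d+1$. We get $X=A(x)\,\partial_x+B(y)\,\partial_y$, where $A,B$ have degree $d$ and simple roots. After a translation, they have no term of degree $d-1$. The coefficient of $x^{d-1}$ in the identity $B(\sigma x+c)=\sigma A(x)$ then shows that $c=0$ for each of the $d-1$ oblique lines.

Rescale $y$ so that one of them is $y=x$. Then $B=A$, and each of the $d-1$ slopes satisfies $A(\sigma x)=\sigma A(x)$, hence $\sigma^{d-1}=1$. So one slope is a primitive $(d-1)$-th root of unity, which forces $A=\lambda x^d+\mu x$. We have $\mu\neq0$ because the roots of $A$ are simple, and a homothety turns $X$ into a multiple of $X_0^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hilbert}]
The foliation $\F_H^5$ leaves invariant the line at infinity, the eight lines $P_H(x)P_H(y)=0$ and the two lines $y=\pm x$. With $\phi=\frac{1+\sqrt5}{2}$, it also leaves invariant the line $y=-\phi x+\phi^{-1}$, since both sides of \eqref{eq:inv} then equal $\phi^3P_H(x)(x-5+2\sqrt5)$. The symmetries $(x,y)\mapsto\pm(y,x)$ and $(x,y)\mapsto(-x,-y)$ of $\F_H^5$ give three more lines, making fifteen. The points $[1:0:0]$ and $[0:1:0]$ are $5$-points, so (1) implies (2).

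Assume (2), and apply Lemma~\ref{lem:form} with $n=d=5$. Then $P,Q$ are quartics, $a,b$ have degree at most $1$, and there are six oblique lines.

\smallskip
\noindent\emph{Step 1: choice of the origin.}
By Lemma~\ref{lem:points}, the affine chart contains $31-6=25$ singular points. At most $24$ of them lie on $P(x)Q(y)=0$. Indeed, besides the sixteen points $P=Q=0$, there is at most one zero of $b$ on each of the four vertical lines and at most one zero of $a$ on each of the four horizontal lines, because $A$ and $B$ are coprime. Take as origin a singular point where $PQ\neq0$. Then $a$ and $b$ are linear forms, independent since $A$ and $B$ are coprime. At least two invariant lines pass through the origin, and all those that do are oblique.

\smallskip
\noindent\emph{Step 2: the lines through the origin.}
Let $y=\sigma x$ be invariant. As $a(1,\sigma)$ and $b(1,\sigma)$ are not both zero and $P,Q$ are monic, \eqref{eq:inv} gives
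\begin{equation}\label{eq:origin}
Q(\sigma x)=\sigma^4P(x),\qquad \sigma^3\,b(1,\sigma)=a(1,\sigma).
\end{equation}
Rescale $y$ so that $y=x$ is invariant. Then $Q=P$. Since $P(0)\neq0$, every invariant line through the origin has $\sigma^4=1$.

Suppose that $\sigma=\pm\mathrm{i}$ occurs. Then $P=x^4+P(0)$, and the roots of $P$ lie on a circle centred at $0$. Let $y=\sigma'x+c$ be any oblique line. On this line $b$ has at most one zero, so by \eqref{eq:inv} the similarity $x\mapsto\sigma'x+c$ sends at least three roots of $P$ to roots of $P$. It therefore preserves the circle and its centre, that is, $c=0$. So all six oblique lines pass through the origin, whereas only four slopes are available there. This is a contradiction.

The invariant lines through the origin are thus exactly $y=x$ and $y=-x$. By \eqref{eq:origin}, $P$ is even and
\[
a=\alpha x+\beta y,\qquad b=\alpha y+\beta x
\]
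for some constants $\alpha,\beta$.

\smallskip
\noindent\emph{Step 3: one more line.}
By (F2) and Lemma~\ref{lem:points}, the form
\[
xB_5-yA_5=xy\,(y^2-x^2)(\alpha x^2+\beta xy+\alpha y^2)
\]
has six distinct zeros. Hence $\alpha\neq0$, and we may assume that $a=x+ky$ and $b=y+kx$. Let $\sigma$ be a root of $\sigma^2+k\sigma+1=0$. As the six zeros are distinct, $\sigma\neq0,\pm1$. The singular point $[1:\sigma:0]$ lies on an invariant line $y=\sigma x+c$, and $c\neq0$ by Step~2. Using $\sigma+k=-1/\sigma$ and $1+k\sigma=-\sigma^2$, we can write \eqref{eq:inv} as
\begin{equation}\label{eq:key}
P(\sigma x+c)\,(x-\sigma c)=\sigma^4\,P(x)\Big(x-\frac{kc}{\sigma^2}\Big).
\end{equation}
Since $P$ is even, comparing the sums of the roots of the two sides gives
\begin{equation}\label{eq:sum}
\sigma c-\frac{4c}{\sigma}=\frac{kc}{\sigma^2}.
\end{equation}
Thus $\sigma^3-4\sigma=k=-\sigma-\sigma^{-1}$, whence
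\[
\sigma^2+\sigma^{-2}=3,\qquad k^2=5,\qquad \sigma^6=\Big(\frac{3\pm\sqrt5}{2}\Big)^3=(\sqrt5\pm2)^2.
\]
By \eqref{eq:sum}, the numbers $\sigma c$ and $kc/\sigma^2$ are distinct. Substituting them for $x$ in \eqref{eq:key}, we find that $P$ vanishes at $\sigma c$ and at $kc/\sigma+c=-c/\sigma^2$. As $P$ is even and $\sigma^6\neq1$, its four roots are $\pm\sigma c$ and $\pm c/\sigma^2$. They are proportional to $\pm1,\pm(\sqrt5-2)$, because $(\sqrt5+2)(\sqrt5-2)=1$. After a homothety, we therefore have $P=P_H$. Changing $y$ to $-y$ if necessary, we also have $k=\sqrt5$, and then $X=X_H^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count}, a reduced convex foliation of degree $5$ satisfies condition (2) of Theorem~\ref{thm:Fermat} or of Theorem~\ref{thm:Hilbert}. It is therefore linearly conjugate to $\F_0^5$ or to $\F_H^5$. Both foliations are reduced convex, by the same theorems. They are not conjugate, since the fifteen invariant lines of $\F_0^5$ meet only in $2$-, $3$- and $6$-points.
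\end{proof}

\section{A conjecture}

Lemma~\ref{lem:points} says that the invariant lines of a reduced convex foliation form an arrangement with Hirzebruch's property: there are $3d$ lines, and each meets the others in $d+1$ points (see \cite[\S5]{Pan16} and \cite[\S3]{BM21}). In arbitrary degree, the count leading to \eqref{eq:global} gives
\[
\sum_s\big(m(s)-2\big)\big(m(s)-4\big)=2(d-1)(d-4).
\]
So for $d\geq5$ some point always lies on at least five invariant lines. For $d>5$, however, such a point need not satisfy the condition $n\geq d$ of Lemma~\ref{lem:form}. A first step in higher degree would be to show that a single point suffices in Theorem~\ref{thm:Fermat}. This is a special case of the classification conjectured in \cite[\S3]{BM21}.

\begin{conj}
A reduced convex foliation of degree $d\geq3$ with a $(d+1)$-point is linearly conjugate to $\F_0^d$.
\end{conj}

\end{document}
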